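\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Rct}{\widetilde{\operatorname{Rc}}}
\newcommand{\Rmt}{\widetilde{\operatorname{Rm}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dfn}{\doteqdot}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[An elliptic proof of the rigidity of conical shrinkers]
{An elliptic proof of the rigidity of asymptotically conical shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

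\begin{abstract}
We give a short proof of the theorem of Kotschwar and Wang that, near infinity
along an end, a gradient shrinking Ricci soliton is determined up to isometry by
the regular cone to which it is asymptotic. As in the original theorem,
completeness is not assumed. The proof rests on one elliptic Carleman inequality
with a polynomial weight, applied to the difference of the two Ricci tensors.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{gradient shrinking Ricci soliton}, or \emph{shrinker}, is a smooth
Riemannian $n$-manifold $(M,g)$ together with a smooth function $f$ such that
\begin{equation}\label{eq:shrinker}
  \Rc(g)+\nabla\nabla f=\frac12 g \quad\mbox{and}\quad R+|\nabla f|^2=f.
\end{equation}
Here $R$ is the scalar curvature, and the second equation only fixes the additive
constant in $f$. Shrinkers model finite-time singularities of the Ricci flow, and
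many of the known noncompact examples, beginning with those of
Feldman-Ilmanen-Knopf \cite{FIK}, have conical ends. Kotschwar and Wang \cite{KW}
proved that such an end is determined by its cone. The purpose of this paper is to
give a simpler proof of their theorem.

\subsection{Asymptotically conical shrinking Ricci solitons}

We adopt the definitions of \cite{KW}. An \emph{end} of $M$ is an unbounded
connected component of the complement of a compact set. Given a closed Riemannian
$(n-1)$-manifold $(\Sigma,g_\Sigma)$, put
\[
  E_a\dfn(a,\infty)\times\Sigma,\qquad g_c\dfn dr^2+r^2g_\Sigma,\qquad
  \rho_\lambda(r,\sigma)\dfn(\lambda r,\sigma).
\]
The pair $(E_0,g_c)$ is called a \emph{regular cone}.

\begin{definition}\label{def:ac}
A shrinker $(M,g,f)$ is \emph{asymptotic to $(E_0,g_c)$ along the end $V$} if
there are $a>0$ and a diffeomorphism $\Phi:E_a\to V$ for which
$\lambda^{-2}\rho_\lambda^*\Phi^*g$ converges to $g_c$ in
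$C^2_{\mathrm{loc}}(E_0,g_c)$ as $\lambda\to\infty$.
\end{definition}

The following is Theorem 1.2 of \cite{KW}. The metrics need not be complete, and
nothing is assumed about them away from the two ends.

\begin{theorem}[Kotschwar-Wang]\label{thm:main}
Let $(\bar M,\bar g,\bar f)$ and $(\hat M,\hat g,\hat f)$ be shrinkers asymptotic
to the same regular cone along ends $\bar V\subset\bar M$ and
$\hat V\subset\hat M$. Then $\Psi^*\hat g=\bar g$ for some diffeomorphism
$\Psi:\bar W\to\hat W$ between ends $\bar W\subset\bar V$ and
$\hat W\subset\hat V$.
\end{theorem}

The proof in \cite{KW}, like L.~Wang's earlier proof \cite{Wang} of the analogous
statement for the mean curvature flow, is modeled on the backwards uniqueness
theorem of Escauriaza-Seregin-\v{S}ver\'ak \cite{ESS}. It treats a parabolic
system for five tensors in two stages. One pair of Carleman inequalities shows
that the tensors have Gaussian decay, and a second pair shows that they vanish.
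The extensions of the method by Kotschwar \cite{KotschwarCones} and
Haskins-Khan-Payne \cite{HKP} keep both stages.

Elliptic arguments are available for some neighboring problems. Bernstein
\cite{Bernstein} reproved the theorem of \cite{Wang} with a frequency function,
and Khan \cite{Khan} extended his argument to higher codimension. For expanding
Ricci solitons, Deruelle \cite{Deruelle} used elliptic Carleman estimates when the
cone is Ricci-flat, and Deruelle-Schulze \cite{DS} treated general cones by
coupling a frequency function to a transport equation for the Bianchi gauge.
Deruelle and Schulze suggested that their method could be adapted to reprove
Theorem \ref{thm:main}; we do not know of a place where this has been done. The
argument below is also elliptic, but it uses neither a frequency function nor the
Bianchi gauge.

\subsection{Overview of the proof of Theorem \ref{thm:main}}

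\subsubsection{A system for two tensors}
We first arrange that the two solitons $g$ and $\gt$ live on a common end $E_a$
and have the same soliton vector field $X=\frac r2\partial_r$. Taylor's theorem
then shows that $h=\gt-g$ decays faster than every power of $r$. The difference
$S$ of the Ricci tensors is essentially the radial derivative of $h$, and it
satisfies an elliptic inequality:
\[
  \Lie_Xh=h-2S,\qquad
  |\Delta S-\nabla_XS|\le C|S|+Cr^{-2}\left(|h|+|\nabla h|+|\nabla\nabla h|\right).
\]
We show that rapidly decreasing solutions of this system vanish near infinity.
Because our Carleman weights grow only polynomially, the decay supplied by
Taylor's theorem is enough, and no proof of Gaussian decay is needed. The price is
that the argument, unlike that of \cite{KotschwarCones}, applies only to
self-similar flows.

\subsubsection{The model Euclidean problem}
To see why polynomial weights suffice, let $u$ be a rapidly decreasing function on
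$\RR^2$ which vanishes near the origin, and put $t=\log r$ and $w=r^\alpha u$. Then
\[
  r^{\alpha+2}\Big(\Delta u-\frac r2u_r\Big)
  =w_{tt}+w_{\theta\theta}-\Big(2\alpha+\frac{r^2}{2}\Big)w_t
   +\Big(\alpha^2+\frac{\alpha r^2}{2}\Big)w .
\]
Multiplied by $-2w_t$ and integrated in $t$ and $\theta$, the right side becomes
\[
  \iint\left((4\alpha+r^2)w_t^2+\alpha r^2w^2\right)dt\,d\theta .
\]
Thus the drift term itself provides the positivity. On a curved end we must also
absorb errors of size $r^{-2}w_\theta^2$. Replacing the weight $r^\alpha$ by
$(1+r)^\alpha$, and the multiplier $r\partial_r$ by $(1+r)\partial_r$, produces
an extra term $r^{-1}w_\theta^2$ which does this.

\subsubsection{Sources of the ideas}
The normalization in Section \ref{sec:reduction} is due to Kotschwar and Wang
\cite{KW}, \cite{KWIsometries}; see also \cite{CDS}. We construct the limit metric
as they do, but identify it with $g_c$ by a direct Arzel\`a-Ascoli argument in
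place of their Gromov-Hausdorff argument. That the Taylor series of the associated
flow gives an asymptotic expansion of the metric is known; see, e.g., Section 2.3
of \cite{LYZ}. The coupling of a PDE to an ODE in geometric unique continuation
goes back to Biquard \cite{Biquard}, Alexakis \cite{Alexakis}, and Kotschwar
\cite{KotschwarBU}. Our pair $(h,S)$ is closest to Biquard's use of the metric and
the second fundamental form for Einstein metrics. Radial multipliers with power
weights are classical in the study of embedded eigenvalues \cite{Kato}, as is the
convexification of a logarithmic Carleman weight \cite{Hormander}. What we add is
the estimate of Proposition \ref{prop:carleman} and the observation that it closes
the system above.

\subsubsection{Structure of the paper}
Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to a statement of
unique continuation, Theorem \ref{thm:uc}. We derive the system in Section
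\ref{sec:system}, prove the weighted estimates in Section \ref{sec:carleman}, and
combine them in Section \ref{sec:proof}. From the theory of the Ricci flow we
quote only Shi's local derivative estimate and the evolution equation of the Ricci
tensor. No result of \cite{KW} is used.

\section{Reduction to a problem of unique continuation}\label{sec:reduction}

From now on, $D$ is the Levi-Civita connection of $g_c$ and
$X\dfn\frac r2\partial_r$. The flow of $X$ is $s\mapsto\rho_{e^{s/2}}$. It
preserves $D$, and $DX=\frac12\Id$.

\subsection{A normal form for asymptotically conical shrinkers}

The first equation in \eqref{eq:shrinker} says that
$\Lie_{\nabla f}g=g-2\Rc(g)$. Hence, wherever the flow $\varphi_s$ of $\nabla f$
exists for all $s\ge0$, the metrics
\begin{equation}\label{eq:flow}
  g(\tau)\dfn\tau\varphi^*_{-\log\tau}g,\quad 0<\tau\le1,
  \qquad\mbox{solve}\qquad \partial_\tau g(\tau)=2\Rc(g(\tau)).
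\end{equation}

\begin{definition}
A shrinker $(E_a,g,f)$ is in \emph{normal form} if $\nabla f=X$ and the family
$g(\tau)=\tau\rho_{1/\sqrt\tau}^*g$ extends smoothly to $E_a\times[0,1]$ with
$g(0)=g_c$.
\end{definition}

\begin{proposition}\label{prop:normal}
If $(M,g,f)$ is asymptotic to $(E_0,g_c)$ along $V$, then there are $a_0>0$ and an
embedding $\Theta:E_{a_0}\to V$ such that $(E_{a_0},\Theta^*g,\Theta^*f)$ is in
normal form and $\Theta(E_{a'})$ is an end of $M$ for every $a'>a_0$.
\end{proposition}

It is therefore enough to prove the following statement.

\begin{theorem}\label{thm:uc}
If $(E_{a_0},g,f)$ and $(E_{a_0},\gt,\tilde f)$ are shrinkers in normal form, then
$g=\gt$ on $E_{a'}$ for some $a'>a_0$.
\end{theorem}

Indeed, if $\bar\Theta$ and $\hat\Theta$ are the embeddings associated to the
shrinkers in Theorem \ref{thm:main}, we may then take $\bar W=\bar\Theta(E_{a'})$,
$\hat W=\hat\Theta(E_{a'})$, and $\Psi=\hat\Theta\circ\bar\Theta^{-1}$. Theorem
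\ref{thm:uc} is proven in Section \ref{sec:proof}.

\subsection{Proof of Proposition \ref{prop:normal}}

Use $\Phi$ to identify $V$ with an end of the cone. Since $V$ is connected, so is
$\Sigma$. Write $Y\dfn\nabla f$.

\subsubsection{The trajectories of $Y$}
After rescaling, Definition \ref{def:ac} says that
$|D^k(g-g_c)|_{g_c}=o(r^{-k})$ for $k\le2$. Thus $|\Rm|=O(r^{-2})$ and
$\nabla X=\frac12\Id+o(1)$. By \eqref{eq:shrinker},
$\nabla Y=\frac12\Id+O(r^{-2})$, so $|\nabla(Y-X)|=o(1)$. Integrating along the
rays of the cone, we obtain
\begin{equation}\label{eq:YX}
  |Y-X|=o(r),\qquad\mbox{and hence}\qquad f=R+|Y|^2=\frac{r^2}{4}+o(r^2).
\end{equation}
Choose $a$ so large that $g$ is uniformly equivalent to $g_c$ on $E_a$ and
\[
  dr(Y)>0,\qquad |R|\le1,\qquad |\Rm|\le Cr^{-2},\qquad
  2\le\frac{r^2}{8}\le f\le\frac{r^2}{2}
\]
there. Along a trajectory of $Y$ starting in $E_a$, the function $r$ increases and
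$df/ds=f-R$ lies between $f-1$ and $f+1$. It follows that
$\frac12e^sf\le f\circ\varphi_s\le2e^sf$, and so
\begin{equation}\label{eq:traj}
  \tfrac13e^{s/2}r\le r\circ\varphi_s\le3e^{s/2}r .
\end{equation}
In particular, the flow $\varphi_s:E_a\to E_a$ exists for all $s\ge0$.

\subsubsection{The limit metric}
By \eqref{eq:traj}, the metrics \eqref{eq:flow} satisfy, with $\tau=e^{-s}$,
\[
  |\Rm(g(\tau))|_{g(\tau)}=e^s|\Rm(g)|_g\circ\varphi_s\le 9Cr^{-2}
  \quad\mbox{on } E_a\times(0,1].
\]
They are therefore uniformly equivalent. We now use Shi's local estimate
(\cite{Shi}; see Theorem 14.14 of \cite{ChowEtAl}): \emph{if a Ricci flow on
$U\times[0,T]$, $T\le1$, satisfies $|\Rm|\le K$, and a ball $B(p,\epsilon)$ of the
initial metric has compact closure in $U$, then
$|\nabla^k\Rm|\le C(n,k,K,\epsilon)t^{-k/2}$ on $B(p,\epsilon/2)\times(0,T]$.}
Taking $t=1-\tau$, we see that each $\nabla^k\Rm$ is bounded on
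$\Omega\times(0,\frac12]$ for every compact $\Omega\subset E_a$.

If $Dg(\tau),\ldots,D^{k-1}g(\tau)$ are bounded on this set, then
\[
  |\partial_\tau D^kg(\tau)|=2|D^k\Rc(g(\tau))|\le C(1+|D^kg(\tau)|),
\]
and Gronwall's inequality bounds $D^kg(\tau)$ as well. By induction all spatial
derivatives are bounded, and by the equation so are all mixed derivatives. Hence
$g(\tau)$ extends to a smooth family of metrics on $E_a\times[0,1]$.

\subsubsection{Identification with the cone}
Define
\[
  F_s\dfn\rho_{e^{-s/2}}\circ\varphi_s:E_a\to E_0,\qquad
  g_s\dfn e^{-s}\rho_{e^{s/2}}^*g .
\]
Each $F_s$ is injective, and
\[
  F_s^*g_s=g(e^{-s}),\qquad r/3\le r\circ F_s\le3r .
\]
As $s\to\infty$, we have $g_s\to g_c$ and $g(e^{-s})\to g(0)$ in
$C^2_{\mathrm{loc}}$. Thus the $F_s$ are locally uniformly Lipschitz, and a
sequence of them converges locally uniformly to a map $F:E_a\to E_0$. In local
coordinates, the isometries $F_s$ satisfy
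\[
  \partial_i\partial_jF_s^k=\Gamma_{ij}^l(g(e^{-s}))\,\partial_lF_s^k
  -\big(\Gamma_{lm}^k(g_s)\circ F_s\big)\,\partial_iF_s^l\,\partial_jF_s^m .
\]
This bounds their second derivatives, so the sequence converges in
$C^1_{\mathrm{loc}}$, and then, by the same identity, in $C^2_{\mathrm{loc}}$. The
limiting identity shows inductively that $F$ is smooth. Moreover,
$dF_s(Y)=((\rho_{e^{-s/2}})_*Y)\circ F_s$, and $(\rho_{e^{-s/2}})_*Y\to X$ locally
uniformly by \eqref{eq:YX}. Therefore
\begin{equation}\label{eq:F}
  F^*g_c=g(0),\qquad dF(Y)=X\circ F,\qquad r/3\le r\circ F\le3r .
\end{equation}

In particular, $F$ is a local diffeomorphism. It is injective: if $F(x)=F(x')=y$
with $x\ne x'$, the $C^1$ convergence and the inverse function theorem would give
some $F_s$ a preimage of $y$ near each of $x$ and $x'$. The set
$F(E_a)\cap E_{3a}$ is open, and by the inequalities in \eqref{eq:F} it is
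nonempty and closed in $E_{3a}$. Since $E_{3a}$ is connected, it lies in $F(E_a)$.

Put $a_0\dfn3a$ and $\Theta\dfn F^{-1}|_{E_{a_0}}$. By \eqref{eq:F},
$\Theta^*Y=X$, so $\Theta\circ\rho_{e^{s/2}}=\varphi_s\circ\Theta$ for $s\ge0$.
Hence $\tau\rho_{1/\sqrt\tau}^*\Theta^*g=\Theta^*g(\tau)$, which extends smoothly
to $\tau=0$ with the value $g_c$. This is the normal form.

Finally, let $a'>a_0$, $W\dfn\Theta(E_{a'})$, and
$\Omega\dfn\Theta(\{a'\}\times\Sigma)$. Since $f$ is continuous on $M$ and
$f\circ\Theta\to\infty$ as $r\to\infty$, the set $W\cup\Omega$ is closed in $M$.
The connected open set $W$ is thus a component of $M\setminus\Omega$. It is
unbounded, since $\Theta^*g$ is uniformly equivalent to $g_c$ and a path can leave
$W$ only through $\Omega$. \qed

\section{A PDE-ODE system}\label{sec:system}

Let $g$ and $\gt$ be as in Theorem \ref{thm:uc}, and set
\[
  h\dfn\gt-g,\qquad S\dfn\Rct-\Rc .
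\]
We are free to increase $a_0$, and in particular may assume that the normal form
holds on a neighborhood of $\overline{E_{a_0}}$. Norms, connections, and curvatures
without a subscript or tilde are those of $g$. A tensor field $T$ is \emph{rapidly
decreasing} if $|D^kT|_{g_c}=O(r^{-m})$ for all $k$ and $m$.

\subsection{Agreement to infinite order}

\begin{lemma}\label{lem:decay}
For all $k\ge0$, we have
$|D^k(g-g_c)|_{g_c}+|D^k(\gt-g_c)|_{g_c}=O(r^{-2-k})$. The tensor $h$ is rapidly
decreasing.
\end{lemma}

\begin{proof}
Both $g(\tau)$ and $\gt(\tau)$ are smooth up to $\tau=0$, where they equal $g_c$.
Differentiating the equation in \eqref{eq:flow} $j$ times expresses
$\partial_\tau^{j+1}g(0)$ in terms of $g(0),\ldots,\partial_\tau^jg(0)$ and their
spatial derivatives. By induction, the two families have the same Taylor series at
$\tau=0$. On the compact set $\{r=a_0\}$ we thus have, for all $k$ and $m$,
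\[
  |D^k(g(\tau)-g_c)|_{g_c}=O(\tau),\qquad
  |D^k(\gt(\tau)-g(\tau))|_{g_c}=O(\tau^m).
\]
Now put $\tau=\lambda^{-2}$, and apply to $T=g-g_c$ and $T=h$ the scaling identity
\[
  |D^k(\lambda^{-2}\rho_\lambda^*T)|_{g_c}(a_0,\sigma)
  =\lambda^k|D^kT|_{g_c}(\lambda a_0,\sigma).\qedhere
\]
\end{proof}

Consequently $g$, $\gt$, and $g_c$ are uniformly equivalent on $E_{a_0}$, the
tensor $\nabla-D$ is bounded along with all its derivatives, and $\Rm$, $\Rmt$,
and all their derivatives are $O(r^{-2})$. In particular, the quantity
\[
  [T]\dfn|T|+|DT|+|D^2T|
\]
is uniformly comparable to $|T|+|\nabla T|+|\nabla\nabla T|$. Since $\nabla X$ is
bounded, we also have
\begin{equation}\label{eq:lie}
  |\Lie_XT-\nabla_XT|\le C|T|
\end{equation}
for tensors $T$ of any fixed rank.

\subsection{A coupled system of inequalities}

Write $\Delta_f\dfn\Delta-\nabla_X$.

\begin{proposition}\label{prop:system}
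The tensor $S$ is rapidly decreasing, and there is a constant $C$ such that, on
$E_{a_0}$,
\begin{align}
  |\Delta_fS|&\le C|S|+Cr^{-2}[h],\label{eq:pde}\\
  |\nabla_XD^kh|&\le C[h]+C[S],\qquad k=0,1,2.\label{eq:ode}
\end{align}
\end{proposition}

\begin{proof}
The two solitons share the vector field $X$, so subtracting their equations gives
\[
  \Lie_Xh=h-2S .
\]
Hence $S$ is rapidly decreasing. As $\Lie_X$ commutes with $D$, we have
$\Lie_XD^kh=D^kh-2D^kS$, and \eqref{eq:ode} follows from \eqref{eq:lie}.

Under the Ricci flow, $\partial_t\Rc=\Delta\Rc+Q(g)$, where $Q(g)$ is a universal
linear combination of metric contractions of $\Rm\otimes\Rc$
\cite[Section 7]{Hamilton}. Since $\Rc(g(\tau))=\rho^*_{1/\sqrt\tau}\Rc$, at
$\tau=1$ this reads $\Lie_X\Rc=\Delta\Rc+Q(g)$. Subtracting the same identity for
$\gt$, we find
\begin{equation}\label{eq:diff}
  \Delta S-\Lie_XS=(\Delta-\widetilde\Delta)\Rct+Q(g)-Q(\gt).
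\end{equation}
The tensor $A\dfn\widetilde\nabla-\nabla$ is given by
$A_{ij}^k=\frac12\gt^{kl}(\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij})$, and
$\Rmt-\Rm$ is a sum of terms linear in $\nabla A$ or quadratic in $A$. Since $[h]$
is bounded,
\[
  |\gt^{-1}-g^{-1}|+|A|+|\nabla A|+|\Rmt-\Rm|\le C[h].
\]
It follows that
\[
  |(\Delta-\widetilde\Delta)\Rct|\le C[\Rct][h],\qquad
  |Q(g)-Q(\gt)|\le C(|\Rm|+|\Rmt|)[h].
\]
Both are at most $Cr^{-2}[h]$, so \eqref{eq:diff} and \eqref{eq:lie} give
\eqref{eq:pde}.
\end{proof}

\section{A Carleman estimate with polynomial weight}\label{sec:carleman}

\subsection{An approximately radial function}

By Lemma \ref{lem:decay}, $f=R+|X|^2=r^2/4+O(1)$. After increasing $a_0$, we may
define
\[
  b\dfn2\sqrt f,\qquad N\dfn\nabla b,\qquad\mbox{so that}\qquad X=\frac b2N,
\]
and assume that $1\le r/2\le b\le2r$. In terms of $b$, the equations
\eqref{eq:shrinker} become
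\begin{equation}\label{eq:b}
\begin{split}
  |N|^2&=1-4b^{-2}R=1+O(b^{-4}),\\
  b\nabla\nabla b&=g-db\otimes db-2\Rc=g-db\otimes db+O(b^{-2}).
\end{split}
\end{equation}
We may thus also assume that $\frac12\le|N|^2\le2$, and we now regard $a_0$ as
fixed. From \eqref{eq:b}, $\Delta b=(n-1)b^{-1}+O(b^{-3})$ and
$\nabla\nabla b(N,N)=O(b^{-3})$, so
\begin{equation}\label{eq:div}
\begin{split}
  \dv\big(b^{1-n}|N|^2N\big)
  &=b^{1-n}\Big(|N|^2\Big(\Delta b-\frac{n-1}{b}|N|^2\Big)
    +2\nabla\nabla b(N,N)\Big)\\
  &=O(b^{-n-2}).
\end{split}
\end{equation}

\subsection{Notation and standing assumptions}

For $a\ge a_0$, call a smooth covariant tensor field of rank at most four
\emph{admissible on $E_a$} if it is rapidly decreasing and its support lies in
$E_a$. Let $d\mu$ be the Riemannian measure of $g$, and for $\alpha\ge1$ define
\[
  d\nu\dfn b^{2-n}d\mu,\qquad
  \|u\|_\alpha^2\dfn\int_{E_{a_0}}|u|^2(1+b)^{2\alpha}\,d\nu .
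\]
All the weights below grow at most polynomially, so admissible fields have finite
norms and can be integrated by parts without boundary terms. The constants $C$,
and those implicit in $O(\cdot)$, may depend on the two solitons but \emph{never on
$a$, $\alpha$, or the admissible field}.

\subsection{A Carleman inequality for the PDE component}

\begin{proposition}\label{prop:carleman}
There are $a_1\ge a_0$ and $\alpha_1\ge1$ such that
\begin{equation}\label{eq:carleman}
  \alpha\|u\|_\alpha^2+\|b^{-1/2}\nabla u\|_\alpha^2\le32\|\Delta_fu\|_\alpha^2
\end{equation}
whenever $\alpha\ge\alpha_1$ and $u$ is admissible on $E_{a_1}$.
\end{proposition}

\begin{proof}
Let $\phi\dfn\alpha\log(1+b)$ and $w\dfn e^\phi u$. Then
\begin{equation}\label{eq:conj}
  e^\phi\Delta_fu=\Delta w-\Big(\frac b2+\frac{2\alpha}{1+b}\Big)\nabla_Nw
  +qw-(\Delta\phi)w,
\end{equation}
where
\[
  q\dfn|\nabla\phi|^2+X(\phi)
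  =\Big(\frac{\alpha^2}{(1+b)^2}+\frac{\alpha b}{2(1+b)}\Big)|N|^2 .
\]
We take the inner product of \eqref{eq:conj} with $-2\nabla_Zw$, where
\[
  Z\dfn(1+b)b^{2-n}N,
\]
and integrate with respect to $d\mu$. Let $I_1,\ldots,I_4$ be the contributions of
the four terms on the right. Since $1+b\le2b$, the left side gives
\begin{equation}\label{eq:I0}
  I_1+I_2+I_3+I_4\le\int4b\,|e^\phi\Delta_fu||\nabla_Nw|\,d\nu
  \le4\|\Delta_fu\|_\alpha^2+\int b^2|\nabla_Nw|^2\,d\nu .
\end{equation}

For the first term, two integrations by parts give the Rellich identity
\[
  I_1=\int\Big(2\nabla_iZ_j\la\nabla_iw,\nabla_jw\ra-(\dv Z)|\nabla w|^2
  +2Z_j\la[\nabla_i,\nabla_j]w,\nabla_iw\ra\Big)\,d\mu .
\]
By \eqref{eq:b},
\begin{align*}
  b^{n-2}\nabla Z&=(1+b^{-1})g+\big(2-n+(1-n)b^{-1}\big)\,db\otimes db+O(b^{-2}),\\
  b^{n-2}\dv Z&=2+b^{-1}+O(b^{-2}).
\end{align*}
The first two terms of the integrand therefore sum to at least $b^{2-n}$ times
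\[
  (b^{-1}-Cb^{-2})|\nabla w|^2-C|\nabla_Nw|^2 .
\]
As $|\Rm|\le Cb^{-2}$, the absolute value of the third is at most $b^{2-n}$ times
$Cb^{-1}|w||\nabla w|\le b^{-2}|\nabla w|^2+C|w|^2$. So, if $a_1$ is large,
\begin{equation}\label{eq:I1}
  I_1\ge\int\Big(\frac12b^{-1}|\nabla w|^2-C|\nabla_Nw|^2-C|w|^2\Big)\,d\nu .
\end{equation}

The second term is exactly
\begin{equation}\label{eq:I2}
  I_2=\int(b^2+b+4\alpha)|\nabla_Nw|^2\,d\nu .
\end{equation}

The third is $I_3=\int\dv(qZ)|w|^2\,d\mu$. Here $qZ=\psi(b)\,b^{1-n}|N|^2N$, where
\[
  \psi(b)\dfn\frac{\alpha^2b}{1+b}+\frac{\alpha b^2}{2},\qquad
  \psi'(b)=\frac{\alpha^2}{(1+b)^2}+\alpha b .
\]
Since $0\le\psi\le4b^2\psi'$, equations \eqref{eq:b} and \eqref{eq:div} give
\[
  \dv(qZ)=b^{1-n}\big(\psi'|N|^4+O(b^{-3})\psi\big)
  =b^{1-n}\psi'\big(1+O(b^{-1})\big).
\]
Thus, for $a_1$ large independently of $\alpha$,
\begin{equation}\label{eq:I3}
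  I_3\ge\frac12\int(\alpha^2b^{-3}+\alpha)|w|^2\,d\nu .
\end{equation}

For the last term, $|\Delta\phi|\le C\alpha b^{-2}$ by \eqref{eq:b}, so
\begin{equation}\label{eq:I4}
  I_4\ge-\int C\alpha b^{-1}|w||\nabla_Nw|\,d\nu
  \ge-\int\big(\alpha|\nabla_Nw|^2+C\alpha b^{-2}|w|^2\big)\,d\nu .
\end{equation}

Insert \eqref{eq:I1}--\eqref{eq:I4} into \eqref{eq:I0}. The terms
$b^2|\nabla_Nw|^2$ cancel. If $a_1$ and $\alpha_1$ are large, the remaining
coefficient $b+3\alpha-C$ of $|\nabla_Nw|^2$ is positive, and the negative
multiples of $|w|^2$ total at most $\frac\alpha4|w|^2$. We are left with
\[
  \int\Big(\frac12b^{-1}\big(|\nabla w|^2+\alpha^2b^{-2}|w|^2\big)
  +\frac\alpha4|w|^2\Big)\,d\nu\le4\|\Delta_fu\|_\alpha^2 .
\]
Since $e^{2\phi}|\nabla u|^2\le2|\nabla w|^2+4\alpha^2b^{-2}|w|^2$, this implies
\eqref{eq:carleman}.
\end{proof}

\subsection{Second derivatives and the ODE component}

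Two elementary inequalities remain. The first loses a factor of $\alpha$, and the
second gains it back.

\begin{lemma}\label{lem:aux}
There is $\alpha_2\ge\alpha_1$ such that, if $\alpha\ge\alpha_2$, $a\ge a_1$, and
$u$ is admissible on $E_a$, then
\begin{align}
  \|b^{-2}[u]\|_\alpha&\le C(1+\alpha a^{-1/2})\|\Delta_fu\|_\alpha,
    \label{eq:second}\\
  \alpha\|b^{-2}u\|_\alpha&\le16\|b^{-2}\nabla_Xu\|_\alpha .\label{eq:hardy}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta\dfn(1+b)^{2\alpha}b^{-n-2}$, so that
$\|b^{-2}u\|_\alpha^2=\int|u|^2\eta\,d\mu$ and $|\nabla\eta|\le C\alpha\eta$. We
have
\[
  |\nabla\nabla u|^2=|\Delta u|^2
  +\nabla_i\big(\la\nabla_i\nabla_ju,\nabla_ju\ra-\la\Delta u,\nabla_iu\ra\big)
  -\la\Delta\nabla_ju-\nabla_j\Delta u,\nabla_ju\ra .
\]
The last term is at most $C(|u|^2+|\nabla u|^2)$ in absolute value, because $\Rm$
and $\nabla\Rm$ are bounded. Integrating against $\eta\,d\mu$ gives
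\[
  \int|\nabla\nabla u|^2\eta\,d\mu\le
  \int\big(|\Delta u|^2+C\alpha|\nabla\nabla u||\nabla u|
  +C|\nabla u|^2+C|u|^2\big)\eta\,d\mu .
\]
Absorbing $|\nabla\nabla u|$ on the left, and using $b\ge1$ and
$|\Delta u|\le|\Delta_fu|+b|\nabla u|$, we obtain
\[
  \|b^{-2}[u]\|_\alpha\le
  C\big(\|\Delta_fu\|_\alpha+\|u\|_\alpha+\alpha\|b^{-1}\nabla u\|_\alpha\big).
\]
Since $b\ge a/2$ on the support of $u$, \eqref{eq:second} now follows from
\eqref{eq:carleman}.

For \eqref{eq:hardy}, note that $\dv X=\frac n2-R$ is bounded, so that, for large
$\alpha$,
\[
  \dv(\eta X)=\Big(\dv X+\frac{|N|^2}{2}\Big(\frac{2\alpha b}{1+b}-n-2\Big)\Big)\eta
  \ge\frac\alpha8\eta .
\]
Hence $\frac\alpha8\int|u|^2\eta\,d\mu\le-2\int\la u,\nabla_Xu\ra\eta\,d\mu$, and
the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\section{Proof of unique continuation}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:uc}]
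Let $a\ge a_1$ be a number to be chosen, and let $\chi=\chi(r)$ be a smooth
function equal to $0$ for $r\le a+\frac12$ and to $1$ for $r\ge a+1$. By Lemma
\ref{lem:decay} and Proposition \ref{prop:system}, the fields
\[
  u\dfn\chi S\qquad\mbox{and}\qquad v\dfn\chi h
\]
are admissible on $E_a$, as are $Dv$ and $D^2v$. Put
$\Omega\dfn\{a\le r\le a+1\}$ and $\beta\dfn\max_\Omega(1+b)$. We write $K$ for
constants which may depend on $a$ and $\chi$, but not on $\alpha$. Thus
$\|\mathbf 1_\Omega\|_\alpha\le K\beta^\alpha$. Since $\chi$ is locally constant
off the compact set $\Omega$, Proposition \ref{prop:system} gives
\begin{align*}
  |\Delta_fu|&\le C|u|+Cb^{-2}[v]+K\mathbf 1_\Omega,\\
  |\nabla_XD^kv|&\le C[v]+C[u]+K\mathbf 1_\Omega,\qquad k=0,1,2.
\end{align*}

For $\alpha\ge\alpha_2$, consider the finite quantities
\[
  P\dfn\|\Delta_fu\|_\alpha\qquad\mbox{and}\qquad H\dfn\|b^{-2}[v]\|_\alpha .
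\]
The first inequality and \eqref{eq:carleman} give
$P\le C\alpha^{-1/2}P+CH+K\beta^\alpha$. For large $\alpha$, therefore,
\begin{equation}\label{eq:P}
  P\le CH+K\beta^\alpha .
\end{equation}
Next apply \eqref{eq:hardy} to $v$, $Dv$, and $D^2v$, and use the second inequality
and \eqref{eq:second}. This yields
\[
  \alpha H\le CH+C\|b^{-2}[u]\|_\alpha+K\beta^\alpha
  \le CH+C(1+\alpha a^{-1/2})P+K\beta^\alpha .
\]
Dividing by $\alpha$ and inserting \eqref{eq:P}, we arrive at
\[
  H\le C\big(\alpha^{-1}+a^{-1/2}\big)H+K\beta^\alpha .
\]
The constant $C$ here depends on neither $a$ nor $\alpha$. Fix $a$ so that
$Ca^{-1/2}\le\frac14$. Then $H\le K\beta^\alpha$ for all large $\alpha$, and in
particular
\[
  \int_{E_a}\Big(\frac{1+b}{\beta}\Big)^{2\alpha}b^{-4}|v|^2\,d\nu\le K .
\]
Letting $\alpha\to\infty$, we conclude that $v=0$ wherever $1+b>\beta$. This set
contains $E_{a'}$ for some $a'\ge a+1$, and there $v=\gt-g$. This proves Theorem
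\ref{thm:uc}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
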